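# Absence of Confined Excitons in Quantum Wells under Crossed In-Plane Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the full electron–hole Hamiltonian of a quantum well in crossed electric and magnetic fields that both lie in the well plane. For wells of any shape and depth and for all nonzero fields, we prove that a bound state can occur only at an energy where a bulk exciton has zero velocity. These energies have measure zero, and an attractive well of almost any depth binds no state at all. Below the lowest bulk exciton that stands still or moves against the drift, the spectrum is purely absolutely continuous for every well. The confined exciton therefore becomes a continuum resonance with no threshold field. At weak field its width is exponentially small, with an exponent bounded in terms of the ionization energy rather than the confinement energy.

---

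A magnetic field couples the center-of-mass (CM) motion of an exciton to its relative motion [1]. This coupling becomes optically visible when a quantum well (QW) breaks translation invariance [2]. Getter and Perakis [3] predicted that crossed in-plane fields turn the discrete QW exciton into a continuum resonance. They obtained this numerically, keeping one relative-motion state for each CM momentum, an approximation meant for wells shallower than the exciton binding energy. Their calculation leaves open whether the effect holds in the full problem, in deep wells, and at arbitrarily weak fields.

Degeneracy with a continuum does not settle these questions. For one particle in crossed fields, impurity lifetimes were studied in Ref. [4], and bound states were excluded for narrow planar potentials in Ref. [5]. Duong and Quyet recently showed that a smooth, compactly supported potential *can* bind a particle in two dimensions [6]. In three dimensions they excluded bound states for compactly supported potentials and for classes of decaying ones [7]. These are the closest rigorous results we know, and they require a potential that vanishes at infinity. The exciton problem lacks this property, since the well extends along both fields and the Coulomb attraction travels with the pair. Bound pairs can reach infinity with either sign of the velocity, so the commutator on which the one-particle theory rests is no longer positive.

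In this Letter we prove the transition for the untruncated two-body Hamiltonian. We first show that a bound state would have to decay exponentially in the drift direction. The new step is to restore the positivity of the commutator by using current conservation between the bound state and the bulk excitons. We then show that such decay is incompatible with free relative motion along the magnetic field, a channel absent from the basis of Ref. [3].

Our model is that of Ref. [3], with $\hbar=1$ and zero in-plane CM momentum. The growth axis is $z$, the electric field is along $x$, and the magnetic field is along $y$. The CM variables are $(Z,P)$ and the relative ones are $(\mathbf r,\mathbf p)$. Let $M$ and $\mu$ be the total and reduced masses, and put $b=eB/c$, $F=eE$, $g=e^2/\epsilon$, $\gamma=(m_h-m_e)/M$. After a gauge change, the Hamiltonian on $L^2(\mathbb R^4)$ is

$$
H=\frac{(P-bx)^2}{2M}+\frac{(p_x+\gamma bz)^2+p_y^2+p_z^2}{2\mu}+\frac{b^2z^2}{2M}+Fx+W+V, \tag{1}
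$$

$$
W=-\frac gr,\qquad V=V_e\Big(Z+\frac{m_h}{M}z\Big)+V_h\Big(Z-\frac{m_e}{M}z\Big).
$$

Here $V_e$ and $V_h$ are arbitrary real bounded functions of compact support. By symmetry we may take $b,F>0$. The drift velocity is $v=F/b$.

The bulk Hamiltonian $H_0=H-V$ conserves $P$, and we write $H_0(K)$ for its fiber at $P=K$. A *bulk exciton* is any normalized eigenvector $\phi$ of some $H_0(K)$, including those embedded in the ionization continuum. Its velocity is $v_\phi=\langle\phi,(K-bx)\phi\rangle/M$. We define:

- $\mathcal S$, the set of energies of bulk excitons with $v_\phi=0$;
- $\lambda_*$, the infimum of the energies of bulk excitons with $v_\phi\le0$;
- $\lambda_b$, the bottom of the bulk spectrum at $F=0$.

None of these depends on the well. In the one-band picture of Ref. [3], $\lambda_*$ is the local minimum of the CM dispersion. Our results are as follows.

**(I)** *The spectrum of $H$ is the whole real line. Every eigenvalue lies in $\mathcal S$, and $\mathcal S$ has Lebesgue measure zero. If $V\le0$ and $V\not\equiv0$, then for almost every depth $\kappa>0$ the operator $H_0+\kappa V$ has no eigenvalue at all.*

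**(II)** *For every well, the spectrum below $\lambda_*$ is purely absolutely continuous. Moreover $\lambda_*\ge\lambda_b-C(\sqrt v+v^2)$, where $C$ depends only on the masses, $b$ and $g$.*

**(III)** *Suppose that at $F=0$ the ground state $\psi_0$ is discrete and nondegenerate, with energy $\lambda_0$. Let $\Delta=\inf\operatorname{spec}(H-W)|_{F=0}-\lambda_0>0$ be its ionization energy, and fix $0<a<1$. For all small $F>0$ the spectrum is purely absolutely continuous in a fixed neighborhood of $\lambda_0$. There are also normalized states $\psi_F\to\psi_0$ and energies $\lambda_F\to\lambda_0$, as $F\to0$, with*

$$
\|(H-\lambda_F)\psi_F\|\le\gamma_F:=\exp\Big[-a\,\frac{2\sqrt{2\mu}\,\Delta^{3/2}}{3F}\Big]. \tag{2}
$$

The proofs use a few standard estimates. Write $\|\xi\|_H=\|H\xi\|+\|\xi\|$, and let $\chi$ be a smooth cutoff equal to 1 near the origin. Then

$$
\|e^{-r^2/8}\partial^\alpha\xi\|\le C\|\xi\|_H\quad(|\alpha|\le2),\qquad
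\|[H,\chi(r/R)]\xi\|\le CR^{-1/2}\|\xi\|_H\quad(R\ge1). \tag{3}
$$

The first bound holds because interior elliptic estimates on (unit ball in $\mathbf r$)$\times\mathbb R_Z$ have constants of polynomial growth in $r$. The second holds because the kinetic energy is at most $2H+CR$ on the support of the cutoff. The elliptic estimates also make $W$ infinitesimally bounded relative to $H-W$, which is a quadratic Hamiltonian plus a bounded term. Hence $H$ is essentially self-adjoint on $C_0^\infty$. The first bound holds for $H_0(K)$ uniformly in $K$, with $\partial_Z=iK$. At fixed $K$ we also have

$$
H_0(K)\ge c\,(p^2+x^2+z^2)-C_K. \tag{4}
$$

As in the one-particle theory [5,7], the drift is measured by the guiding-center coordinate $t=Z-p_x/b$, which satisfies

$$
e^{-ist}(H-W)e^{ist}=H-W+vs. \tag{5}
$$

Thus $H-W$ has spectrum $\mathbb R$. Moving its Weyl sequences to large $y$ shows that $H$ does too.

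The shift generated by $t$ moves the Coulomb singularity. In the spirit of exterior distortion [8], we therefore use

$$
T=Z-D/b,\qquad D=\tfrac12(up_x+p_xu),\qquad u=1-\eta(y)e^{-x^2-z^2},
$$

where $\eta\in C_0^\infty(-1,1)$, $0\le\eta\le1$, and $\eta=1$ near $0$. The operator $T$ commutes with $y$ and $V$, and it equals $t$ for $|y|\ge1$.

Conjugation by $e^{-isT}$ replaces $P$ by $P+s$ and $x$ by $\Phi_s$, the flow of the vector field $(u/b)\partial_x$. Since $u$ is entire in $x$, this flow is analytic for small complex $s$. The difference $\Phi_s-x-s/b$ and its derivatives are $O(|s|e^{-r^2/4})$. Near the origin $u=O(r^2)$, so $\Phi_s-x=O(|s|r^2)$. Consequently

$$
H(s):=e^{-isT}He^{isT}=H+vs+Q(s), \tag{6}
$$

where $Q(s)$ is the sum of two $Z$-independent terms. One is a second-order differential operator with coefficients $O(|s|e^{-r^2/4})$. The other is $W(\Phi_s,y,z)-W=O(|s|\langle r\rangle^{-2})$, where $\langle r\rangle=\sqrt{1+r^2}$.

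By Eq. (3), $e^{isT}$ preserves the domain $\mathcal D(H)$, and $H(s)$ is an analytic family on that domain. With $Q=Q'(0)$ we have

$$
i[H,T]=v+Q,\qquad \|\langle r\rangle Q\xi\|\le C\|\xi\|_H. \tag{7}
$$

We denote the fibers of $Q$ by $Q(K)$.

Exponential decay will be proved by the Froese–Herbst method [9,10]. We use hyperbolic weights, for which the commutators can be computed exactly (compare Ref. [11]). For small real $\theta\neq0$ and $\nu>0$, set

$$
w=(e^{-\theta T}+\nu e^{\theta T})^{-1},\qquad \sigma=\nu e^{\theta T}w\in[0,1].
$$

The weight $w$ is bounded and increases to $e^{\theta T}$ as $\nu\downarrow0$. Its Fourier transform decays at the exponential rate $\pi/(2|\theta|)$, so $w$ preserves $\mathcal D(H)$ for small $\theta$. For $\psi\in\mathcal D(H)$ and $\xi=w\psi$,

$$
wH\psi=\big[(1-\sigma)H(i\theta)+\sigma H(-i\theta)\big]\xi,\qquad
\operatorname{Im}\langle\sigma\psi,H\psi\rangle=\nu\operatorname{Im}\langle\xi,H(i\theta)\xi\rangle. \tag{8}
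$$

Both identities follow by inserting $\psi=(e^{-\theta T}+\nu e^{\theta T})\xi$ and using $He^{\mp\theta T}=e^{\mp\theta T}H(\pm i\theta)$. This computation is valid on the vectors $e^{-T^2/n}\psi$, which are dense in $\mathcal D(H)$ [10], and the identities extend by continuity.

Now let $H\psi=\lambda\psi$. The first identity gives $\|(H-\lambda)\xi\|\le C|\theta|\|\xi\|_H$, and the left side of the second vanishes. Since $H(i\theta)=H+i\theta(v+Q)+O(\theta^2)$, we obtain, uniformly in $\nu$,

$$
\|(H-\lambda)\xi\|\le C|\theta|\|\xi\|,\qquad |\langle\xi,(v+Q)\xi\rangle|\le C|\theta|\|\xi\|^2. \tag{9}
$$

The first identity in Eq. (8) holds equally for any other operator whose conjugates are analytic.

We need three properties of a bulk exciton $\phi$ with momentum $K$.

(a) *$e^{|z|}\phi\in L^2$.* For bounded $f(z)$ with $|f'|\le1$, the eigenvalue equation and Eq. (4) give $\|ze^f\phi\|\le C\|e^f\phi\|$. A fixed fraction of the norm of $e^f\phi$ therefore lies in a fixed range of $z$. We may then let $f\uparrow|z|$.

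(b) *$\phi$ and $x\phi$ are analytic vectors for $D$.* This is an instance of analytic domination [12]. Apply Eq. (8) to the pair $(H_0(K),D)$, whose conjugates are analytic by Eq. (6). Then $\xi=w\phi$ obeys $\|H_0(K)\xi\|\le C\|\xi\|$, and Eq. (4) gives $\|D\xi\|+\|x\xi\|\le C\|\xi\|$. It follows that $\|\xi\|\le2\|1_{|D|\le2C}\,\xi\|\le C'$, uniformly in $\nu$. The same identity for the operator $x$ gives $\|wx\phi\|\le C\|(1+|x|)\xi\|\le C''$. Now let $\nu\to0$, for both signs of $\theta$.

(c) *$v_\phi=v+\langle\phi,Q(K)\phi\rangle$.* Indeed, $v+Q(K)=(K-bx)/M-i[H_0(K),D]/b$, and the commutator has zero mean in $\phi$.

Property (c) shows the difficulty: $i[H,T]$ is negative on excitons that move against the drift. We remove these by a constraint. Fix $\lambda$, and choose a sequence $(K_j,\phi_j)$ that is dense among all bulk excitons of energy $\lambda$ in the metric

$$
d=|K-K'|+\|\phi-\phi'\|+\|x(\phi-\phi')\|.
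$$

If there are no such excitons, no constraint is needed. Define

$$
\Gamma_j(K)\phi=e^{-K^2}\big\langle\big(\tfrac12(K+K_j)-bx\big)\phi_j,\ \phi\big\rangle .
$$

Up to a factor, this is the current matrix element between $\phi_j$ and $\phi$. Acting fiber by fiber, it defines a bounded map $\Gamma_j:L^2(\mathbb R^4)\to L^2(\mathbb R_Z)$. By (b), the conjugates $e^{-isZ}\Gamma_je^{isT}$ are bounded and analytic near $s=0$.

For an eigenfunction $\psi$ of $H$ with energy $\lambda$, the function $\Gamma_j\psi$ decays exponentially. To see this, take the Fourier transform in $Z$ and pair $(H_0-\lambda)\psi=-V\psi$ with $\phi_j$. This gives

$$
(K-K_j)\,\Gamma_j(K)\hat\psi(K)=-Me^{-K^2}\hat f_j(K),\qquad f_j(Z)=\int\overline{\phi_j}\,V\psi\,d^3r .
$$

On the support of $V$ we have $|Z|\le C+|z|$. By (a), $e^{|Z|}f_j\in L^2$, so $\hat f_j$ is analytic for $|\operatorname{Im}K|<1$. Since $\Gamma_j\psi\in L^2$, we must have $\hat f_j(K_j)=0$, as in Agmon's division argument [13]. The quotient is then analytic in the strip, and $e^{|Z|/2}\Gamma_j\psi\in L^2$. Applying the first identity of Eq. (8) to $\Gamma_j$, with $\xi=w\psi$, yields

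$$
\|\Gamma_j\xi\|\le C_j+C_j|\theta|\,\|\xi\|, \tag{10}
$$

uniformly in $\nu$.

We next show that the constraints restore positivity. If $\lambda\notin\mathcal S$, there is an integer $n>1/v$ such that, for all $K$ and all $\phi\in\mathcal D(H_0(K))$,

$$
\langle\phi,Q(K)\phi\rangle+n\|(H_0(K)-\lambda)\phi\|^2+n\sum_{j\le n}|\Gamma_j(K)\phi|^2\ge-\Big(v-\frac1n\Big)\|\phi\|^2. \tag{11}
$$

If $\lambda<\lambda_*$, this holds without the $\Gamma_j$ terms.

Suppose instead that for each large $n$ a normalized $\phi^{(n)}$ at momentum $K^{(n)}$ violates Eq. (11). By Eq. (7), the residual $(H_0(K^{(n)})-\lambda)\phi^{(n)}$ tends to zero, and so does each $\Gamma_j(K^{(n)})\phi^{(n)}$. Moreover $\limsup\langle Q\rangle\le-v$, where

$$
\langle Q\rangle=\big\langle\langle r\rangle^{-1}\phi^{(n)},\ \langle r\rangle Q(K^{(n)})\phi^{(n)}\big\rangle
$$

and the second factor is bounded.

If $|K^{(n)}|\to\infty$ along a subsequence, Eq. (3) makes the first factor tend to zero, which is impossible. So we may assume that $K^{(n)}\to K$ and $\phi^{(n)}\rightharpoonup\phi$. By Rellich's theorem the first factor converges strongly. The limit satisfies

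$$
H_0(K)\phi=\lambda\phi,\qquad \|\phi\|\le1,\qquad\langle\phi,Q(K)\phi\rangle\le-v .
$$

Hence $\phi\ne0$, and by (c) its velocity is nonpositive. This contradicts $\lambda<\lambda_*$. When the constraints are present, we also have $\Gamma_j(K)\phi=0$ for all $j$. Letting $(K_j,\phi_j)$ approach $(K,\phi/\|\phi\|)$ shows that the velocity is zero, which contradicts $\lambda\notin\mathcal S$. This proves Eq. (11).

The inequality carries over to the well in the following form. Let $\xi_k$ be normalized, with $\xi_k\rightharpoonup0$, $(H-\lambda)\xi_k\to0$, and $\Gamma_j\xi_k\to0$ for $j\le n$. Then

$$
\liminf_k\,\langle\xi_k,(v+Q)\xi_k\rangle\ge1/n. \tag{12}
$$

For fixed $R$, the function $V\chi(r/R)$ has compact support in $\mathbb R^4$, so $V\chi(r/R)\xi_k\to0$. Choose $R_k\to\infty$ so slowly that this remains true for $\tilde\xi_k=\chi(r/R_k)\xi_k$. Equation (3) then gives $(H_0-\lambda)\tilde\xi_k\to0$. We still have $\Gamma_j\tilde\xi_k\to0$, and by Eq. (7) the cutoff changes $\langle Q\rangle$ by $o(1)$. Integrating Eq. (11) over $K$ for $\tilde\xi_k$ proves Eq. (12).

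For $\lambda<\lambda_*$ no constraint is needed. Equation (12) is then the sequential form of Mourre's estimate: on a small spectral interval about $\lambda$, $i[H,T]$ is strictly positive up to a compact operator. The first two commutators are $H$-bounded and $e^{isT}$ preserves $\mathcal D(H)$. Under these conditions Mourre's theorem [14] excludes singular continuous spectrum in the interval. There is thus none below $\lambda_*$.

Now let $\psi$ be an eigenfunction with energy $\lambda\notin\mathcal S$. We claim that $e^{\theta T}\psi\in L^2$ for small $\theta$ of both signs. Otherwise there are $\theta_k\to0$ and $\nu_k$ with $\|w_k\psi\|\to\infty$. The normalized vectors $\xi_k=w_k\psi/\|w_k\psi\|$ tend weakly to zero, because the weights are uniformly bounded on bounded ranges of $T$. By Eqs. (9) and (10) they satisfy the hypotheses of Eq. (12), while $\langle\xi_k,(v+Q)\xi_k\rangle\to0$. This contradiction proves the claim.

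The second half of the argument shows that such a $\psi$ vanishes. We first need regularity along the magnetic field. Letting $\nu\to0$ in Eq. (8), we find that $\psi_\theta=e^{\theta T}\psi$ lies in $\mathcal D(H)$ and solves $H(i\theta)\psi_\theta=\lambda\psi_\theta$.

Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le R$ and $\zeta=1$ for $r\ge R+1$. Let $\tilde W$ be a smooth cutoff of $W(\Phi_{i\theta},y,z)$ that agrees with it on the support of $\zeta$. For large $R$ we can arrange $|\tilde W|\le v|\theta|/2$. Then

$$
H'=H-W+\tilde W+iv\theta-\lambda
$$

has a bounded inverse. The vector $H'\zeta\psi_\theta$ consists of derivatives of $\psi_\theta$ of order at most two, with Gaussian-decaying coefficients that vanish near $r=0$. Since $V$ is independent of $y$, interior elliptic regularity shows that this vector stays in $L^2$ under every $y^j\partial_y^l$.

The inverse of $H'$ preserves this property. This follows by difference quotients and induction, first on $l$ and then on $j$, from $[\partial_y,H']=\partial_y\tilde W$ and $[y,H']=\partial_y/\mu$. Hence $y^j\partial_y^le^{\theta t}\psi$ is square integrable at large $y$, for both signs of $\theta$.

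By Eq. (5) and the Stone–von Neumann theorem, there is a representation in which $t$ is a coordinate and $H-W-\lambda=-\partial_y^2/2\mu-iv\partial_t$. Wave functions then take values in an auxiliary Hilbert space, whose norm we write as $|\cdot|$. The well has disappeared, and after rescaling $t$ we are left with a Schrödinger equation in which $t$ plays the role of time:

$$
L\psi=-2\mu W\psi,\qquad L=-\partial_y^2-i\partial_t,\qquad e^{2\delta|t|}y^j\partial_y^l\psi\in L^2(y>y_0), \tag{13}
$$

for some $\delta>0$ and all $j,l$. The equation itself gives the corresponding bounds on $\partial_t\psi$.

The operator $W$ is nonlocal in $t$. In the original variables,

$$
\frac1r=\frac1\pi\int K_0\big(|q|\sqrt{y^2+z^2}\big)\,e^{iqx}\,dq ,
$$

where the Bessel function $K_0$ is positive, decreasing and exponentially decaying. The factor $e^{iqx}$ shifts $t$ by a constant times $q$. For any real $f(y,t)$ with $|f_t|\le2\delta$ and for large $y$, it follows that

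$$
\|e^fWe^{-f}\|\le\frac g\pi\int K_0(|q|y)\,e^{C\delta|q|}\,dq\le\frac{C}{y}. \tag{14}
$$

We combine this with a Carleman inequality. Write $e^fLe^{-f}=A+iS$, where

$$
A=p_y^2-i\partial_t-f_y^2,\qquad S=f_yp_y+p_yf_y+f_t .
$$

For a function $h$, put $X=(2p_yh,\,h)$, and let $f'$ and $f''$ be the gradient and Hessian of $f$ in $(y,t)$. Direct computation gives

$$
\langle h,i[A,S]h\rangle=\int f''(X,X)+(4f_y^2f_{yy}-f_{yyyy})|h|^2,\qquad Sh=f'\!\cdot X-if_{yy}h .
$$

Since $\|(A+iS)h\|^2\ge\|Sh\|^2+\langle h,i[A,S]h\rangle$, we obtain

$$
\|e^fLe^{-f}h\|^2\ge\int\big(f''+\tfrac12f'\otimes f'\big)(X,X)+\big(4f_y^2f_{yy}-f_{yy}^2-f_{yyyy}\big)|h|^2. \tag{15}
$$

We apply this twice to $h=e^f\chi_1\psi$, where $\chi_1(y)$ rises smoothly from 0 at $y=y_1$ to 1 at $y=y_1+1$.

The first weight is $f=G(\rho)$, with $\rho=(\alpha^2y^2+t^2)^{1/2}$, $\alpha\ge1$ arbitrary, and

$$
G(\rho)=m\ln\rho+\delta\int_0^\rho q(s/N)\,ds,\qquad q(s)=(1+s^\varepsilon)^{-2/\varepsilon},
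$$

where $m\ge6$ and $0<\varepsilon\le1$. The function $q$ is integrable. For finite $N$ the weight $e^f$ therefore grows only polynomially, and Eq. (13) justifies the use of Eq. (15). We have $|sq'|\le\min(2q,\varepsilon)$ and $|s^jq^{(j)}|\le C_jq$. Uniformly in $N$, this gives

$$
G'\ge\frac m\rho,\qquad \rho|G''|\le\min\Big(2G',\ \frac m\rho+\delta\varepsilon\Big),\qquad|G^{(j+1)}|\le C_j\frac{G'}{\rho^{j}} .
$$

Also $G'\le2\delta$ once $y_1\ge m/\delta$.

In the coordinates $(\alpha y,t)$, the matrix $f''+\frac12f'\otimes f'$ has eigenvalues $G'/\rho$ and $G''+G'^2/2\ge G'/\rho$. The first term in Eq. (15) is thus at least $(G'/\rho)|h|^2$. The remaining terms obey

$$
4f_y^2f_{yy}\ge-8\alpha^4\delta\Big(\frac m\rho+\delta\varepsilon\Big)\frac{G'}\rho,\qquad
f_{yy}^2+|f_{yyyy}|\le\frac{C\alpha^4}{\rho}\,\frac{G'}\rho .
$$

Given $\alpha$ and $m$, we take $\varepsilon$ small and $y_1$ large, so that these cost at most $G'/2\rho$. Equations (13)–(15) then give

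$$
\frac m2\,\|h/\rho\|^2\le C_0\|h/y\|^2+C_1 .
$$

Here $C_0$ is independent of $\alpha$, $m$ and $N$. The constant $C_1$ comes from $[L,\chi_1]\psi$ and is independent of $N$, since $e^f\le Ce^{2\delta|t|}$ for bounded $y$.

Where $|t|\le\alpha y$ we have $y^{-2}\le2\alpha^2\rho^{-2}$, and this part of $\|h/y\|^2$ is absorbed by choosing $m\ge8C_0\alpha^2$. Where $|t|>\alpha y$ we again have $e^f\le Ce^{2\delta|t|}$, and Eq. (13) bounds the contribution uniformly in $N$. Letting $N\to\infty$ shows that $e^{\delta\alpha y}\psi$ is square integrable at large $y$, for every $\alpha$. By interpolation with Eq. (13), the same holds for its $y$-derivatives.

The second weight is $f=\tau(y-\ln y)$, with any fixed large $y_1$. Here $f_{yy}=\tau/y^2>0$, and for large $\tau$ Eq. (15) gives

$$
\big(\tfrac12\tau^3-C\big)\|h/y\|^2\le C\,e^{2f(y_1+1)} .
$$

As $\tau\to\infty$, this forces $\psi=0$ for $y>y_1+1$.

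In the original variables, $\psi$ solves a second-order elliptic equation with constant principal part and locally bounded coefficients on the connected set $r\neq0$. Such a solution vanishes identically if it vanishes on an open set [15]. So $H$ has no eigenvalue outside $\mathcal S$. Since $\mathcal S\subset[\lambda_*,\infty)$, the first assertion of (II) also follows.

To complete (I), we show that $\mathcal S$ is a null set. Two bulk excitons $(K,\lambda,\phi)$ and $(K',\lambda',\phi')$ satisfy

$$
M(\lambda'-\lambda)\langle\phi,\phi'\rangle=(K'-K)\big\langle\phi,\big(\tfrac12(K+K')-bx\big)\phi'\big\rangle .
$$

If $v_\phi=0$, $K$ is bounded, and their distance $d$ is small, this gives $|\lambda'-\lambda|\le Cd\,|K'-K|$. By separability, the zero-velocity excitons split into countably many pieces, on each of which $\lambda$ is a Lipschitz function of $K$ in a bounded interval $J$.

For any $\varepsilon>0$, each piece splits further into countably many parts with Lipschitz constant below $\varepsilon$. Extend the function to the closures of their $K$-ranges and make these ranges disjoint. The energies of the piece then have outer measure at most $\varepsilon|J|$. Hence $\mathcal S$ has measure zero.

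For $V\le0$ we use spectral averaging [16]. It states that, for a fixed null set and a fixed vector $\xi$, the spectral projection of $H_0+\kappa V$ onto that set annihilates $|V|^{1/2}\xi$ for almost every $\kappa$. Apply this to a Borel null set containing $\mathcal S$ and to a countable dense set of vectors. For almost every $\kappa$, every eigenfunction then has $V\psi=0$. Such a $\psi$ solves the bulk equation, so it is real analytic for $r\ne0$. It also vanishes on a set of positive measure, so it is zero. This proves (I).

For the bound on $\lambda_*$, completing the square gives

$$
H_0(K)=H_0(K-Mv)\big|_{F=0}+vK-\tfrac12Mv^2\ \ge\ \lambda_b+vK-\tfrac12Mv^2. \tag{16}
$$

Consider a bulk exciton with $\lambda\le\lambda_b$ and $|K|\ge C(1+v)$. Let $j(x)$ equal 1 for $|x|\le|K|/4b$ and 0 for $|x|\ge|K|/2b$, with $|j'|\le C/|K|$. On its support, $(K-bx)^2/2M+Fx\ge K^2/16M$. The diamagnetic and Hardy inequalities then give

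$$
\frac{\|j\phi/r\|^2}{16\mu}\le\langle j\phi,(H_0(K)-\lambda)j\phi\rangle=\frac{\|j'\phi\|^2}{2\mu}\le\frac C{K^2}.
$$

Thus $\langle r^{-2}\rangle\le C/K^2$. The virial identity for $p_x$ is the force balance $v_\phi=v+(g/b)\langle x/r^3\rangle$, so $v_\phi\ge v-C/K^2$. A nonpositive velocity therefore requires $|K|\le C(1+v+v^{-1/2})$. Inserting this in Eq. (16) completes (II).

Finally we prove (III). At $F=0$, the energy $\lambda_b$ belongs to the essential spectrum, so $\lambda_0<\lambda_b$. The absolute continuity then follows from (II).

To construct $\psi_F$, fix $\varepsilon>0$ smaller than $\Delta$ and than the gap above $\lambda_0$. Replace $Fx$ in $H$ by $U(x)=\max(Fx,\varepsilon-\Delta)$, and call the result $H^c$. Put $\ell=F^{-1/2}$. On functions supported in $x\le-\ell$,

$$
H^c\ge\lambda_0+\Delta+U-g/\ell. \tag{17}
$$

Take a partition $j_1^2+j_2^2=1$ that varies only on $-2\ell<x<-\ell$, with $j_1=1$ to the right. The localization formula gives

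$$
H^c\ge\lambda_0+\varepsilon-\varepsilon\,|j_1\psi_0\rangle\langle j_1\psi_0|-o(1).
$$

The trial state $\chi(x/\ell)\psi_0$ has energy $\lambda_0+o(1)$. Hence $H^c$ has a discrete ground state $\psi_F\to\psi_0$, with energy $\lambda_F\to\lambda_0$.

Let $f(x)$ vanish for $x\ge-2\ell$ and increase to the left of this point, with $f'^2=2\mu(\Delta+U-\varepsilon/2)$. Agmon's identity [13], applied to $j_2e^f\psi_F$ with bounded truncations of $f$, combines with Eq. (17) to give $\|e^f\psi_F\|\le C$.

The residual $(H-\lambda_F)\psi_F=(Fx-U)\psi_F$ is supported in $x\le-x_F$, where $x_F=(\Delta-\varepsilon)/F$. There $f$ grows linearly at a rate independent of $F$. The residual therefore has norm at most $Ce^{-f(-x_F)}$, where

$$
f(-x_F)=\frac{2\sqrt{2\mu}}{3F}\Big[\big(\Delta-\tfrac\varepsilon2-2\sqrt F\big)^{3/2}-\big(\tfrac\varepsilon2\big)^{3/2}\Big].
$$

Taking $\varepsilon$ small proves Eq. (2).

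These results describe the electroabsorption line at weak fields. By Eq. (2), all but a fraction $k^{-2}$ of the spectral weight of $\psi_F$ lies within $k\gamma_F$ of $\lambda_F$. This weight has no discrete part near $\lambda_F$, however small the field. The survival amplitude of $\psi_F$ stays near 1 for times much shorter than $1/\gamma_F$, and it falls to $O(\gamma_F^2)$ at long times.

For a shallow well, $\Delta\ge E_B-\sup|V_e|-\sup|V_h|$, where $E_B$ is the binding energy of the bulk magnetoexciton. The exponent in Eq. (2) thus stays finite as the confinement energy $\lambda_b-\lambda_0$ tends to zero. A barely confined exciton is protected by the whole Coulomb barrier.

The absence of a threshold is special to the in-plane orientation. A normal magnetic component $b_z$ adds the confining term $b_z^2x^2/2M$ to the Hamiltonian. Then $Fx$ is a relatively form-bounded perturbation, and a discrete level stays discrete for small $F$.

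In conclusion, the transition predicted in Ref. [3] holds for the full two-body Coulomb Hamiltonian, for deep as well as shallow wells, and at arbitrarily weak electric fields. At any nonzero field, a bound state could survive only by coinciding exactly with the energy of a bulk exciton at rest. We have not excluded such coincidences at exceptional depths, nor singular continuous spectrum above $\lambda_*$. Equation (2) bounds the width only from above. Its exact asymptotics, and the branching ratio between bound and ionized final states, remain open.

---

[1] L. P. Gor'kov and I. E. Dzyaloshinskii, Sov. Phys. JETP **26**, 449 (1968).

[2] M. Fritze *et al.*, Phys. Rev. Lett. **76**, 106 (1996).

[3] A. Getter and I. E. Perakis, arXiv:cond-mat/9901094.

[4] S. Gyger and Ph. A. Martin, arXiv:cond-mat/9812340; C. Ferrari and H. Kovařík, arXiv:math-ph/0303029.

[5] M. Dimassi, M. Kawamoto, and V. Petkov, arXiv:2003.02000.

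[6] A. T. Duong and D. T. Quyet, arXiv:2612.20723.

[7] A. T. Duong and D. T. Quyet, arXiv:2612.23498. That work also ends by raising the decay rate along the magnetic field, following the general scheme of Ref. [9].

[8] W. Hunziker, Ann. Inst. H. Poincaré, Phys. Théor. **45**, 339 (1986).

[9] R. Froese and I. Herbst, Commun. Math. Phys. **87**, 429 (1982).

[10] J. S. Møller and M. Westrich, arXiv:1006.0410; M. Engelmann, J. S. Møller, and M. G. Rasmussen, arXiv:1508.03474. These treat analyticity of eigenvectors under an unconstrained Mourre estimate.

[11] T. Kato, J. Funct. Anal. **96**, 117 (1991).

[12] E. Nelson, Ann. Math. **70**, 572 (1959).

[13] S. Agmon, Ann. Scuola Norm. Sup. Pisa **2**, 151 (1975); *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[14] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[15] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

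[16] J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).
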